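\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fz}{\mathfrak z}
\newcommand{\hn}{\widehat{\mathfrak n}}
\newcommand{\hb}{\widehat{\mathfrak b}}
\newcommand{\hN}{\widehat N}
\newcommand{\W}{\mathcal W}
\newcommand{\Cond}[1]{(\mathrm C_{#1})}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
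\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Full support for biased walks on nilpotent groups]{Limit laws with full support for biased walks on nilpotent groups: criteria and examples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A biased random walk on a nilpotent Lie group converges, after recentering and rescaling, to a law with a smooth density. B\'enard and Breuillard found that this law need not have full support. We determine when it does in every Carnot group, for every bias. The criterion is a finite list of semidefinite conditions on Lie brackets. We also obtain a dichotomy: either the density is positive everywhere, or it vanishes at the origin. For arbitrary nilpotent groups our conditions remain sufficient, and a subfamily of them is necessary. This subfamily decides the question for all groups of step at most $8$ and for all metabelian groups.
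\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The central limit theorem for centered random walks on nilpotent Lie groups is classical \cite{CR}, and its limit has an everywhere positive density. Walks with a bias were treated by B\'enard and Breuillard \cite{BB1}, who discovered that the limit law may then be supported on a proper subset of the group. They showed that this happens for every nonzero bias in free nilpotent groups of step at least $3$. They also showed that it never happens under a \emph{double cancellation} condition, which holds in step $2$ and in the groups of unipotent upper triangular matrices. In filiform groups both behaviours occur. Their work leaves open the problem of deciding, for a given group and a given bias, whether the support is full. The related question of whether the density vanishes at the origin decides whether the local limit theorem at the mean \cite{BB2} gives an asymptotic formula or only an upper bound.

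Our main result answers both questions in Carnot groups of every step. We denote by $\nu$ the limit law, seen on the Lie algebra, and by $v$ its density. The conditions $\Cond{k,m}$ are given in Definition~\ref{def:C}.

\begin{theorem}\label{thm:carnot}
Let $G$ be a Carnot group of step $s$. For a random walk on $G$ satisfying the hypotheses of the central limit theorem recalled below, the following are equivalent:
\begin{enumerate}
\item $\nu$ has full support;
\item $v(0)>0$;
\item $v>0$ everywhere;
\item $\Cond{k,m}$ holds for all $k\geq1$ and $m\geq 0$ with $2k+2m+1\leq s$.
\end{enumerate}
\end{theorem}

Each condition asks whether an explicit linear space of symmetric tensors contains a positive definite element. In particular, the question is decidable when the structure constants and the bias are rational. In Example~\ref{ex:deep} we shall see that conditions of arbitrarily high order are needed.

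Here are the definitions. Let $G$ be any simply connected nilpotent Lie group, identified with its Lie algebra $\fg$. Let $\mu$ be a probability measure on $G$ whose projection $\mu_{ab}$ to $\fg/[\fg,\fg]$ has mean $X+[\fg,\fg]$. The \emph{weight filtration} of \cite{BB1} is
\[
\fg^{(0)}=\fg^{(1)}=\fg,\qquad \fg^{(i+1)}=[\fg,\fg^{(i)}]+[X,\fg^{(i-1)}].
\]
Choose subspaces with $\fg^{(i)}=\fm^{(i)}\oplus\fg^{(i+1)}$, and take the representative $X$, called the \emph{bias}, in $\fm^{(1)}$. In Theorem~\ref{thm:carnot} we take for $\fm^{(1)}$ the first layer of the stratification. Let $\delta_r$ be multiplication by $r^i$ on $\fm^{(i)}$.

We always assume that $\mu_{ab}$ is not carried by a proper affine subspace, and that $\|x^{(i)}\|^{2/i}$ is $\mu$-integrable for each $i$, where $x^{(i)}$ is the component of $x$ in $\fm^{(i)}$. By \cite[Theorem 1.1]{BB1}, if $g_1,g_2,\ldots$ are independent with law $\mu$, then
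\[
\delta_{1/\sqrt n}\big(g_1\cdots g_n\exp(-nX)\big)
\]
converges in law to a measure $\nu$ with a smooth density $v$.

Let $\fn=\bigoplus_{i\geq1}\fg^{(i)}/\fg^{(i+1)}$ be the associated graded Lie algebra. We call $i$ the \emph{weight}. The map $\ad_X$ induces a derivation $D$ of $\fn$ that raises weights by $2$. Let $\fn^1=\fn$ and $\fn^{k+1}=[\fn,\fn^k]$, and set
\begin{equation}\label{eq:b}
\fb_{k,m}:=\text{the part of weight $k+2m$ of }\fn^k/\fn^{k+1},\qquad k\geq1,\ m\geq0 .
\end{equation}
This space is spanned by the classes of the brackets with $k$ entries from $\fm^{(1)}$ and $m$ further entries equal to $X$. In a Carnot group it equals $M_{k,m}/M_{k-1,m+1}$. Here $M_{k,m}$ is spanned by the brackets of $k+m$ horizontal vectors of which at least $m$ are equal to $X$, and $M_{0,m}:=0$.

We adjoin to $\fb=\bigoplus\fb_{k,m}$ an element $Y$ of bidegree $(0,1)$ with $[Y,A]=DA$, and obtain a bigraded Lie algebra $\hb$.

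\begin{definition}\label{def:C}
Let $\fq_{k,m}$ be the sum of the spaces $\hb_{a,b}$ with $bk\geq am$ and $(a,b)\neq(k,m)$. Condition $\Cond{k,m}$ holds if there are vectors $A_1,\ldots,A_r$ spanning $\fb_{k,m}$ such that
\[
\sum_{i=1}^r[A_i,[A_i,Y]]\in[\fq_{k,m},\fq_{k,m}].
\]
\end{definition}

The sum lies in $\fb_{2k,2m+1}$, so the condition is automatic when $2k+2m+1$ exceeds the step. For $k=1$ it reads
\begin{equation}\label{eq:C1}
\sum_i[A_i,DA_i]\in D\fb_{2,2m}\quad\text{for some family $(A_i)$ spanning }\fb_{1,m}.
\end{equation}

For groups that need not be stratified we prove the following.

\begin{theorem}\label{thm:general}
Let $G$ be a simply connected nilpotent Lie group.
\begin{enumerate}
\item If all the conditions $\Cond{k,m}$ hold, then $v>0$ everywhere.
\item If some condition $\Cond{1,m}$ fails, then the origin is a boundary point of $\supp\nu$ and $v(0)=0$.
\item If $G$ has step at most $8$ or is metabelian, then the conditions $\Cond{1,m}$, $m\geq0$, imply all the others. Hence they hold if and only if $\nu$ has full support, and if and only if $v(0)>0$.
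\end{enumerate}
\end{theorem}

We do not know whether the conditions with $k=1$ always imply the others. Thus, for groups of step at least $9$ that are neither stratified nor metabelian, Theorem~\ref{thm:general} falls short of a characterization.

Suppose that $\mu_{ab}$ is non-lattice and that $\mu$ has a finite moment of order greater than $d+2$ for the weight filtration, where $d=\sum_{i\geq1}\dim\fg^{(i)}$. The local limit theorem \cite[Section 1.2]{BB2} states that
\[
n^{d/2}\,\mathbb E\, f\big(g_1\cdots g_n\exp(-nX)\big)\longrightarrow v(0)\int f,\qquad f\in C_c(G).
\]
For Carnot groups, metabelian groups and groups of step at most $8$, our results say exactly when the constant $v(0)$ is nonzero.

The support of $\nu$ is a slice of the closed semigroup generated by a half-space of vector fields, so the problem belongs to control theory, as noted in \cite{BB1}. Such semigroups and their tangent wedges were studied in Carnot groups by Bellettini and Le Donne \cite{BL}. Le Donne and Moisala \cite{LM} characterized the step-$3$ Carnot groups in which every horizontal half-space generates a half-space of the group. As they do, we shall pass to a smallest quotient in which this fails. The idea that certain brackets must be compensated by others is central to Sussmann's sufficient condition for local controllability \cite{Su}. See \cite{BM} for recent work on good and bad brackets. For unbounded controls, Agrachev \cite{Ag} described all the available directions in the free case, and Beauchard and Pozzoli \cite{BP} obtained further directions under an assumption on quadratic brackets.

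Our task is to show that a list of obstructions is complete. We do so in two steps. First, if the semigroup is not a half-space, then some nontrivial polynomial is nondecreasing along all trajectories (Proposition~\ref{prop:exist}). Second, the derivative of this polynomial can be taken to be a sum of squares of a very special form (Proposition~\ref{prop:squares}). Both steps use a two-parameter group of dilations. It acts on $\fn$ when $G$ is a Carnot group, and on the degeneration $\fb$ of $\fn$ in general.

\section{Limit laws, semigroups, and gradings}

In this section we express the support of $\nu$ in terms of a semigroup. We then compare the semigroups of $\fn$ and $\fb$.

\subsection{Models and their semigroups}

\begin{definition}
A \emph{model} is a finite-dimensional graded Lie algebra $\fn=\bigoplus_{i\geq1}\fn_i$ with a derivation $D$ raising weights by $2$, such that the spaces $D^jV$, $j\geq0$, generate $\fn$, where $V:=\fn_1$. A model is \emph{bigraded} if it has a Lie algebra grading $\fn=\bigoplus_{k\geq1,m\geq0}\fn_{k,m}$ with $V=\fn_{1,0}$ and $D\fn_{k,m}\subseteq\fn_{k,m+1}$.
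\end{definition}

Given a model, let $\hn=\fn\oplus\R Y$ with $[Y,A]=DA$. This Lie algebra is generated by $V$ and $Y$, and it is graded if $Y$ is given weight $2$. Let $N\subset\hN$ be the corresponding simply connected groups. Let $\tau:\hN\to\R$ be the homomorphism with kernel $N$ and $\tau(\exp Y)=1$. Elements of $\hn$ act on functions as left-invariant vector fields.

A \emph{word map} is a map
\[
(t_1,\ldots,t_r)\in(0,\infty)^r\longmapsto\exp(t_1A_1)\cdots\exp(t_rA_r),\qquad A_i\in V\cup\{Y\},
\]
and its values are \emph{words}. The closure $S$ of the set of words is a semigroup, invariant under the dilations $\delta_r$. We say that the model is \emph{full} if $S=\{\tau\geq0\}$. By dilation invariance, this is equivalent to $S\supseteq\{\tau=1\}$. Quotients of full models are full.

We use three standard facts; see \cite[Chapter 1]{HN}, \cite[Chapter 8]{AS} and \cite[Sections 2.5 and 4]{BL}.
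\begin{itemize}
\item The \emph{wedge} $\{A:\exp(tA)\in S\text{ for all }t\geq0\}$ is a closed convex cone.
\item Its \emph{edge} $\fe:=\{A:\exp(\R A)\subseteq S\}$ is a subalgebra, being the Lie algebra of the closed group $S\cap S^{-1}$.
\item Some word map has a regular point (Krener's theorem).
\end{itemize}

\begin{lemma}\label{lem:regular}
In a full model, every $g$ with $\tau(g)>0$ is the image of a regular point of a word map.
\end{lemma}

\begin{proof}
There is a nonempty open set $U$ consisting of images of regular points of a word map. After a dilation we may assume that $\tau<\tau(g)$ on $U$. The open set $gU^{-1}\subseteq\{\tau>0\}$ contains a word $w$. Then $g\in wU$, and it suffices to concatenate the two word maps.
\end{proof}

\subsection{The support as a slice of the semigroup}

The recursion defining the weight filtration shows that the pair $(\fn,D)$ of the introduction is a model. We identify $\fg$, $\fn$ and $N$ by means of the spaces $\fm^{(i)}$ and the exponential map. We need two results from \cite{BB1}, both stated in Section 1.1 there. The first is that $\nu$ is the law at time $1$ of the diffusion $x_t$ on $N$, started at the identity, with time-dependent generator
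\[
\tfrac12\sum_i(e^{tD}E_i)^2+e^{tD}B,
\]
where $(E_i)$ is a basis of $V$ and $B\in\fn_2$. The second is that
\begin{equation}\label{eq:positive}
v>0\text{ on the interior of }\supp\nu .
\end{equation}

\begin{lemma}\label{lem:support}
We have $\supp\nu=\{x\in N: x\exp(Y)\in S\}$. In particular $0\in\supp\nu$, and $\nu$ has full support if and only if the model $\fn$ is full.
\end{lemma}

\begin{proof}
The process $x_t\exp(tY)$ is the left-invariant diffusion on $\hN$ with generator $\frac12\sum E_i^2+B+Y$. Let $S'$ be the semigroup generated by the elements $\exp(t(Y+B+u))$ with $t>0$ and $u\in V$. By the support theorem \cite{SV}, the set $(\supp\nu)\exp(Y)$ is the closure of $S'\cap\{\tau=1\}$. Since $S'$ is dilation invariant, this closure is $\overline{S'}\cap\{\tau=1\}$.

The edges of $S$ and of $\overline{S'}$ both contain $V$, hence $\fn_2=[V,V]$, hence $B$. By convexity both wedges contain $Y+V$ and $Y+B+V$. Therefore $\overline{S'}=S$.
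\end{proof}

\subsection{Passing to the bigraded model}

The algebra $\fb$ of \eqref{eq:b}, with the derivation induced by $D$, is a bigraded model. Indeed, $\fn^k/\fn^{k+1}$ is spanned by brackets of $k$ elements of the spaces $D^jV$, so all its weights have the form $k+2m$.

\begin{proposition}\label{prop:graded}
\begin{enumerate}
\item If $\fb$ is full, then $\fn$ is full.
\item The models $\fn/\fn^3$ and $\fb/\bigoplus_{k\geq3,m\geq0}\fb_{k,m}$ are isomorphic.
\item If $G$ is a Carnot group and $X$ is horizontal, then $\fn$ and $\fb$ are isomorphic models.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Choose a weight-graded complement of $\fn^{k+1}$ in $\fn^k$ for each $k$. This identifies $\hn$ and $\hb$ as vector spaces. Let $\alpha_\lambda$ fix $Y$ and multiply the $k$-th complement by $\lambda^k$. As $\lambda\to\infty$, the brackets
\[
[A,A']_\lambda:=\alpha_\lambda^{-1}[\alpha_\lambda A,\alpha_\lambda A']
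\]
converge to the bracket of $\hb$. Since $\alpha_\lambda V=V$, the semigroup associated with $[\cdot,\cdot]_\lambda$ is $\alpha_\lambda^{-1}\log S$ in exponential coordinates.

By Lemma~\ref{lem:regular}, the point $Y$ is the image of a regular point of a word map of $\hb$. The corresponding word maps for $[\cdot,\cdot]_\lambda$ converge to it in $C^1_{\rm loc}$. By the inverse function theorem, their images contain a fixed neighbourhood $\Omega$ of $Y$ for all large $\lambda$. Thus $\log S$ contains $\alpha_\lambda\Omega$ for all large $\lambda$, and these sets cover $Y+\fn$.

(2) All weights of $\fn/\fn^2$ are odd and all weights of $\fn^2/\fn^3$ are even. So $\fn/\fn^3$ is bigraded, with $k=1$ on its odd part and $k=2$ on its even part. A bigraded model coincides with the graded algebra of its lower central series.

(3) The ideals $\fg^{(i)}$ are invariant under the Carnot dilations. Hence $\fn$ is graded both by the weight $i$ and by the layer $j$. The space $V$ has $(i,j)=(1,1)$, and $D$ adds $(2,1)$. Therefore $(k,m)=(2j-i,i-j)$ makes $\fn$ a bigraded model.
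\end{proof}

\section{Monotone polynomials in bigraded models}

Throughout this section $\fn$ is a bigraded model.

\subsection{Slopes and barriers}

For $\lambda,\rho>0$, let $\delta_{\lambda,\rho}$ be the automorphism acting by $\lambda^a\rho^b$ on $\hn_{a,b}$, where $\hn_{0,1}=\R Y$. It preserves $S$, so the edge $\fe$ is a bigraded subspace. A polynomial $f$ on $\hN$ has \emph{bidegree} $(k,l)$ if $f\circ\delta_{\lambda,\rho}=\lambda^k\rho^lf$. We then call $k$ its \emph{degree}. Polynomials of degree $0$ are functions of $\tau$.

Given a \emph{slope} $\sigma\geq0$, the \emph{excess} of the bidegree $(a,b)$ is $b-\sigma a$. The sign of the excess splits $\hn$ into three subalgebras,
\[
\hn=\fn_+\oplus\fn_0\oplus\fn_-,\qquad Y\in\fn_+,\qquad V\subseteq\fn_{\leq}:=\fn_0\oplus\fn_- .
\]
We denote the corresponding groups by $N_+$, $N_0$, $N_-$ and $N_\leq$. Every $g\in\hN$ factors uniquely as
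\begin{equation}\label{eq:factor}
g=g_+\,g_0\,g_-,
\end{equation}
and the factors depend polynomially on $g$. Indeed, in exponential coordinates ordered by weight, the product map is triangular with the identity on the diagonal. The automorphism $\theta_\rho:=\delta_{\rho^{-\sigma},\rho}$ multiplies a vector of excess $\varepsilon$ by $\rho^\varepsilon$.

For $A\in\hn$ we write
\[
A^\flat f(g):=\frac{d}{dt}\Big|_{t=0}f(\exp(tA)g).
\]
These operators commute with left-invariant vector fields and satisfy $[A^\flat,B^\flat]=-[A,B]^\flat$. If $A\in\hn_{a,b}$, then $A^\flat$ lowers bidegrees by $(a,b)$.

\begin{definition}
A polynomial $\Phi$ on $\hN$ is \emph{exact} if $\Phi=YF$ for a polynomial $F$ such that $uF=0$ for all $u\in V$. We call $F$ a \emph{primitive} of $\Phi$. A \emph{barrier} is a nonzero, nonnegative, exact polynomial that is bihomogeneous of positive degree.
\end{definition}

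The exact polynomials form a vector space invariant under left translations and under the operators $A^\flat$. A function annihilated by $V$ and $Y$ is constant. An exact polynomial of bidegree $(k,l)$ has a primitive of bidegree $(k,l+1)$.

\subsection{Existence of barriers}

\begin{proposition}\label{prop:exist}
A bigraded model is full if and only if it has no barrier.
\end{proposition}

\begin{proof}
A primitive $F$ of a barrier satisfies $F(gw)\geq F(g)$ for all $g\in\hN$ and $w\in S$. If $N\subseteq S$, it follows that $F$ is a function of $\tau$. Then so is $YF$, which is absurd.

For the converse we argue by induction on $\dim\fn$. The zero model is full. Suppose that $\fn$ is not full. Let $(k,m)$ be the lexicographically largest bidegree with $\fz:=\fn_{k,m}\neq0$. Then $\fz$ is central in $\hn$. If $\fn/\fz$ is not full, it has a barrier, which pulls back to a barrier of $\fn$. So assume that $\fn/\fz$ is full. Lifting the words given by Lemma~\ref{lem:regular}, we get
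\begin{equation}\label{eq:lift}
\{\tau>0\}\subseteq S\exp(\fz).
\end{equation}

The set $T:=\{Z\in\fz:\exp Z\in S\}$ is a closed convex cone. By \eqref{eq:lift} it is different from $\fz$. Choose a nonzero linear form $\xi$ on $\fz$ with $\xi\geq0$ on $T$, and extend it by zero on all other bidegrees. Since $\fe$ is bigraded and $\fe\cap\fz\subseteq T\cap(-T)$, the form $\xi$ vanishes on $\fe$.

We use the slope $\sigma=m/k$, so that $\fz\subseteq\fn_0$. We claim that
\begin{equation}\label{eq:edge}
\fn_{a,b}\subseteq\fe\qquad\text{whenever }b\leq\sigma a\text{ and }(a,b)\neq(k,m).
\end{equation}
Let $A\in\fn_{a,b}$. By \eqref{eq:lift} there is $Z\in\fz$ with $\exp(A)\exp(Y)\exp(Z)\in S$. Fix $t>0$ and apply $\delta_{\lambda,\rho}$ with $\lambda^a\rho^b=t$. We obtain
\[
\exp(tA)\exp(\rho Y)\exp\big(t^{k/a}\rho^{\,m-bk/a}Z\big)\in S\qquad\text{for all }\rho>0 .
\]
Let $\rho\to0$. If $b<\sigma a$, we get $\exp(tA)\in S$. If $b=\sigma a$, then $a<k$ and we get $\exp(tA+t^{k/a}Z)\in S$. In this case replace $t$ by $t/n$, take the $n$-th power, and let $n\to\infty$. Again $\exp(tA)\in S$. The same applies to $-A$, and \eqref{eq:edge} follows.

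Thus $\fn_\leq=\fz+(\fe\cap\fn_\leq)$. Since $\fz$ is central, $[\fn_\leq,\fn_\leq]\subseteq\fe$, so $\xi\circ\log$ is a homomorphism on $N_\leq$. Moreover $N_\leq=\exp(\fz)H$, where $H:=\exp(\fe\cap\fn_\leq)$ is a group contained in $S$. Define
\[
F(g):=\xi(\log(g_0g_-)).
\]
This is a nonzero polynomial of bidegree $(k,m)$. For $g=g_+\exp(Z)h$, with $Z\in\fz$ and $h\in H$, we have $F(g)=\xi(Z)$. In particular $F$ is invariant under right multiplication by $H\supseteq\exp V$.

We next check that $F\geq0$ on $S$. If $g_+\exp(Z)h\in S$, then $g_+\exp(Z)\in S$. Apply $\theta_\rho$ and let $\rho\to0$. Since $\theta_\rho(g_+)\to1$ and $\theta_\rho$ fixes $Z$, we get $Z\in T$. Hence $\xi(Z)\geq0$.

Finally, for an arbitrary $g=g_+\exp(Z)h$ and $t>0$,
\[
F(g\exp(tY))-F(g)=F(h\exp(tY))\geq0,
\]
because $h\exp(tY)\in S$. So $YF\geq0$ everywhere. As $F$ is not constant, $YF$ is a barrier.
\end{proof}

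\subsection{A Liouville-type lemma}

The following lemma is a dual form of the classical fact that a nonnegative harmonic polynomial is constant.

\begin{lemma}\label{lem:liouville}
Let $H$ be a simply connected group with a graded Lie algebra $\fh=\bigoplus_{j\geq1}\fh_j$. Let $P\geq0$ be a nonzero homogeneous polynomial of positive degree on $H$, and let $\W$ be the span of its left translates. Then there are $a,p\geq1$ and a surjective homomorphism $\ell:H\to\R^p$, homogeneous of degree $a$, such that $|\ell|^2\in\W$.
\end{lemma}

\begin{proof}
The space $\W$ is finite-dimensional and graded. Let $a$ be the least positive integer with $\W_a\neq0$. If $u\in\fh_j$ with $j<a$, then $uf(1)=0$ for all $f\in\W$. By left invariance, $u$ annihilates $\W$. Consequently $[\fh,\fh]\cap\fh_a$ also annihilates $\W$.

To $f\in\W_{2a}$ we associate the quadratic form $q_f(u)=\frac12u^2f(1)$ on $\fh_a$ and the linear form $\eta_f(\beta)=\beta f(1)$ on $\fh_{2a}$.

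Suppose first that some $f$ has $\eta_f=0$ and $0\neq q_f\geq0$. The bilinear form $uu'f(1)$ on $\fh_a$ is then symmetric, and its kernel contains $[\fh,\fh]\cap\fh_a$. Let $A_a$ denote the component of $A\in\fh$ in $\fh_a$. It follows that $\exp(A)\mapsto q_f(A_a)$ equals $|\ell|^2$ for a homomorphism $\ell$ as in the statement.

To see that $f=|\ell|^2$, we test both functions at $1$ against the Poincar\'e--Birkhoff--Witt monomials of degree $2a$, ordered with the factors of least degree on the right. A monomial with a factor of degree less than $a$ annihilates both functions. The other monomials have the form $\beta\in\fh_{2a}$ or $uu'$ with $u,u'\in\fh_a$, and they take the same values on both. So the lemma holds in this case.

Suppose now that there is no such $f$. The subspace $\{(q_f,\eta_f)\}$ then meets the cone $\{(q,0):q\geq0\}$ only at the origin. This cone has a compact base, so some linear functional vanishes on the subspace and is positive on the nonzero elements of the cone. Such a functional has the form
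\[
(q,\eta)\longmapsto 2\sum_iq(u_i)+\eta(\beta),
\]
where $(u_i)$ is a basis of $\fh_a$ and $\beta\in\fh_{2a}$. Thus $L:=\sum u_i^2+\beta$ satisfies $Lf(1)=0$ for all $f\in\W$. By left invariance $LP=0$.

Let $h_t$ be the diffusion with generator $L$ started at $1$. Its coordinates have moments of all orders, and $\delta_rh_1$ has the law of $h_{r^{2a}}$. Fix $g\in H$ and split $P(g\,\cdot)=\sum_jP_j$ into homogeneous parts. Since $P\geq0$ and $LP=0$,
\[
\mathbb E\,\Big|\sum_jr^jP_j(h_1)\Big|=\mathbb E\,P(g\,\delta_rh_1)=P(g)\qquad\text{for all }r>0 .
\]
Letting $r\to\infty$ and using descending induction on $j$, we find that $P_j(h_1)=0$ almost surely for every $j>0$.

The diffusion stays in $\exp(\bigoplus_{j\geq a}\fh_j)$. There $P_a$ is a linear function of the $\fh_a$-component, which is a nondegenerate Gaussian vector. Therefore $uP(g)=uP_a(1)=0$ for all $u\in\fh_a$. As $g$ is arbitrary, $\fh_a$ annihilates $\W$. Now every $\fh_j$ with $j\leq a$ annihilates $\W_a$, so $\W_a=0$. This contradicts the choice of $a$.
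\end{proof}

\subsection{Barriers of least degree}

The next proof takes the leading coefficient of a nonnegative polynomial in one variable. This is a familiar way of producing monotone directions; see for instance \cite[Section 7]{BL}. Here we apply it to left translates of a barrier.

\begin{proposition}\label{prop:squares}
Suppose that $\fn$ is not full. Then there are a bidegree $(a,b)$ with $a\geq1$ and a polynomial map $\ell:\hN\to\R^p$ of bidegree $(a,b)$ with the following properties, where the slope is $\sigma=b/a$:
\begin{enumerate}
\item $\ell(g)=\ell(g_0)$, and $\ell|_{N_0}$ is a surjective homomorphism;
\item $|\ell|^2$ is a barrier, and no barrier has degree less than $2a$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:exist} barriers exist. Choose a barrier $\Phi$ whose bidegree $(k,l)$ is lexicographically least, and set $\sigma=l/k$.

Let $A\in\hn_{c,e}$ satisfy $A^\flat\Phi\neq0$, and let $r\geq1$ be maximal with $\Psi:=(A^\flat)^r\Phi\neq0$. Then $\Psi$ is exact, has bidegree $(k-rc,l-re)$, and
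\[
\Psi(g)=r!\lim_{t\to+\infty}t^{-r}\Phi(\exp(tA)g)\geq0 .
\]
By minimality $\Psi$ is not a barrier, so $k=rc$. Since $l\geq re$, we get $e\leq\sigma c$. Hence $A^\flat\Phi=0$ for all $A\in\fn_+$, that is, $\Phi(g)=\Phi(g_0g_-)$. We also have $\Phi\circ\theta_\rho=\Phi$. Letting $\rho\to\infty$ gives $\Phi(g)=\Phi(g_0)$.

The group $N_0$ normalizes $N_+$, so $(hg)_0=hg_0$ for $h\in N_0$. Let $\W$ be the span of the left translates of $\Phi|_{N_0}$ by elements of $N_0$. It follows that $g\mapsto f(g_0)$ is exact for every $f\in\W$.

Apply Lemma~\ref{lem:liouville} to $N_0$, graded by the degree, and extend the resulting homomorphism by $\ell(g):=\ell(g_0)$. If its degree is $a$, then its bidegree is $(a,\sigma a)$, and $|\ell|^2$ is a barrier. Elements of $\W$ have degree at most $k$, so $2a=k$.
\end{proof}

\section{The bracket conditions}

In the first two subsections $\fn$ is still a bigraded model, and Definition~\ref{def:C} is applied with $\fb=\fn$.

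\subsection{Barriers and brackets}

With the slope $\sigma=b/a$, the space $\fq_{a,b}$ is the sum of the components of $\hn$ of nonnegative excess other than $\fn_{a,b}$.

\begin{lemma}\label{lem:fails}
For $(a,b)$ as in Proposition~\ref{prop:squares}, condition $\Cond{a,b}$ fails.
\end{lemma}

\begin{proof}
Let $F$ be a primitive of $|\ell|^2$, and set $\xi(C):=C^\flat F(1)$ for $C\in\hn$. If $B\in\fq_{a,b}$, then $B^\flat\ell=0$. So $B^\flat F$ is annihilated by $V$ and $Y$, and is constant. Hence $\xi$ vanishes on $[\fq_{a,b},\fq_{a,b}]$.

Let $A\in\fn_{a,b}$. Since $Y$ and $DA$ belong to $\fq_{a,b}$, the functions $Y^\flat F$ and $Y^\flat A^\flat F=A^\flat Y^\flat F-(DA)^\flat F$ are constant. Therefore
\[
[A,[A,Y]]^\flat F=[A^\flat,[A^\flat,Y^\flat]]F=Y^\flat(A^\flat)^2F .
\]
At the identity $Y^\flat$ and $Y$ agree. Thus
\[
\xi([A,[A,Y]])=\big((A^\flat)^2|\ell|^2\big)(1)=2|\ell(\exp A)|^2 .
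\]
The sum of these numbers over any family spanning $\fn_{a,b}$ is positive.
\end{proof}

\begin{lemma}\label{lem:converse}
If some condition $\Cond{a,b}$ fails, then there is $Z\in\fn_{2a,2b+1}$ such that $\exp(tZ)\exp(Y)\notin S$ for all $t>0$.
\end{lemma}

\begin{proof}
Let $R:=[\fq_{a,b},\fq_{a,b}]\cap\fn_{2a,2b+1}$, and consider the linear map
\[
\operatorname{Sym}^2\fn_{a,b}\to\fn_{2a,2b+1}/R,\qquad A\otimes A\mapsto[A,[A,Y]].
\]
By assumption its kernel misses the open cone of positive definite tensors. By separation there is a linear form $\xi$ on $\fn_{2a,2b+1}$, vanishing on $R$, such that
\[
q(A):=\tfrac12\,\xi([A,[A,Y]])
\]
is a nonzero positive semidefinite form on $\fn_{a,b}$. Extend $\xi$ by zero on all other bidegrees. It then vanishes on $[\fq_{a,b},\fq_{a,b}]$.

We use the slope $b/a$. Since $\fn_+\subseteq\fq_{a,b}$, the function $\xi\circ\log$ is a homomorphism on $N_+$. Set $F(g):=\xi(\log g_+)$. This function is invariant under right multiplication by $N_\leq\supseteq\exp V$, and its differential at $1$ is $\xi$. For $g=g_+h$ with $h\in N_\leq$ we get
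\[
YF(g)=\frac{d}{dt}\Big|_{t=0}F\big(h\exp(tY)h^{-1}\big)=\xi(\Ad_hY).
\]
Both $Y$ and $\fn_{2a,2b+1}$ have excess $1$. So the last quantity equals $\xi(e^{\ad_A}Y)$, where $A$ is the component of $\log h$ in $\fn_0$.

Expanding the exponential, we obtain terms $\xi([A_1,[A_2,\ldots,[A_r,Y]\ldots]])$. Here the $A_i$ are homogeneous components of $A$, and we may assume that their degrees add up to $2a$. If $A_1$ has degree different from $a$, the bracket lies in $[\fq_{a,b},\fq_{a,b}]$. If $A_1$ has degree $a$ and $r\geq3$, then $A_2$ has degree less than $a$. Writing $C$ for the remaining inner bracket, we have
\[
[A_1,[A_2,C]]=[[A_1,A_2],C]+[A_2,[A_1,C]]\in[\fq_{a,b},\fq_{a,b}].
\]
Only the term with two factors of degree $a$ is left. Thus $YF(g)=q(A')\geq0$, where $A'$ is the component of $A$ in $\fn_{a,b}$.

Consequently $F\geq F(1)=0$ on $S$. Choose $Z\in\fn_{2a,2b+1}$ with $\xi(Z)<0$. Then $F(\exp(tZ)\exp Y)=t\xi(Z)<0$ for $t>0$.
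\end{proof}

Proposition~\ref{prop:squares} and the two lemmas give the following result.

\begin{theorem}\label{thm:model}
A bigraded model is full if and only if it satisfies all the conditions $\Cond{k,m}$.
\end{theorem}

\subsection{Redundancy in low degree}

\begin{proposition}\label{prop:low}
Suppose that $\fn$ is not full and that $\Cond{1,m}$ holds for all $m$. Then the bidegree in Proposition~\ref{prop:squares} satisfies $a\geq3$ and $b\geq1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:fails} we have $a\geq2$. If $b=0$, then $\fn_0$ is generated by $V$, so every nonzero homogeneous homomorphism $N_0\to\R^p$ has degree $1$. Hence $b\geq1$.

Suppose that $a=2$. The spaces $\fn_{1,m}$ generate $\fn$, and $\ell$ is not constant on $N$. So there is a largest $m$ such that $u^\flat\ell\neq0$ for some $u\in\fn_{1,m}$. By \eqref{eq:C1} there are vectors $u_i$ spanning $\fn_{1,m}$, and $\beta\in\fn_{2,2m}$, with $\sum[u_i,Du_i]=D\beta$. Set
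\[
\Lambda:=\sum_i(u_i^\flat)^2-\beta^\flat .
\]
We have $Y^\flat\ell=0$, and $(Du_i)^\flat\ell=0$ by the choice of $m$. Therefore
\[
Y^\flat\Lambda\ell=[Y^\flat,\Lambda]\ell=-\sum_i(Du_i)^\flat u_i^\flat\ell+(D\beta)^\flat\ell
=-\sum_i[u_i,Du_i]^\flat\ell+(D\beta)^\flat\ell=0 .
\]
Since $\Lambda\ell$ has degree $0$, it is a function of $\tau$. Hence it is a constant $\kappa\in\R^p$.

Choose $B\in\fn_{2,b}$ with $\ell(\exp B)=\kappa$. Then $B^\flat\ell=\kappa$, and
\[
(\Lambda-B^\flat)|\ell|^2=2\sum_i|u_i^\flat\ell|^2 .
\]
The left-hand side is exact. The right-hand side is nonzero, nonnegative, and bihomogeneous of degree $2$. So it is a barrier of degree less than $2a$, which is a contradiction.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:carnot} and \ref{thm:general}}

We return to the models $\fn$ and $\fb$ associated with the random walk.

\begin{proof}[Proof of Theorem~\ref{thm:carnot}]
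By Proposition~\ref{prop:graded}(3) we may identify $\fn$ with $\fb$. Lemma~\ref{lem:support} and Theorem~\ref{thm:model} show that (1) and (4) are equivalent. By \eqref{eq:positive}, (1) implies (3), and (3) clearly implies (2). If (4) fails, Lemmas~\ref{lem:converse} and \ref{lem:support} give points outside $\supp\nu$ arbitrarily close to the origin. Since $v$ is continuous, $v(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
(1) The model $\fb$ is full by Theorem~\ref{thm:model}, so $\fn$ is full by Proposition~\ref{prop:graded}(1). We conclude by Lemma~\ref{lem:support} and \eqref{eq:positive}.

(2) Condition \eqref{eq:C1} involves only degrees $1$ and $2$. By Proposition~\ref{prop:graded}(2) it fails in the bigraded model $\fn/\fn^3$. Let $Z\in\fn$ be a lift of the vector that Lemma~\ref{lem:converse} provides in this quotient. The projection maps $S$ into the semigroup of the quotient. Hence $\exp(tZ)\notin\supp\nu$ for all $t>0$, whereas $0\in\supp\nu$. So the origin is a boundary point of the support, and $v(0)=0$.

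(3) Suppose that all the conditions $\Cond{1,m}$ hold and that some other condition fails. Then $\fb$ is not full. By Proposition~\ref{prop:low} and Lemma~\ref{lem:fails}, some $\Cond{a,b}$ with $a\geq3$ and $b\geq1$ fails. In particular $[A,[A,Y]]\neq0$ for some $A\in\fb_{a,b}$. This vector is the class of a combination of brackets of length $2a+2b+1\geq9$ in $\fg$, so the step is at least $9$. Moreover $A$ and $[A,Y]$ are classes of elements of $[\fg,\fg]$, so $\fg$ is not metabelian.
\end{proof}

\section{Examples}

\subsection{Groups of step at most 4}

In low step the criterion is a single condition on $\fg$ itself.

\begin{corollary}\label{cor:four}
Let $G$ have step at most $4$. Then $\nu$ has full support if and only if there are vectors $u_1,\ldots,u_r$ spanning $\fg$ modulo $[\fg,\fg]$ such that
\[
\sum_i[u_i,[u_i,X]]\in[X,[\fg,\fg]]+[\fg,[\fg,[\fg,\fg]]].
\]
\end{corollary}

\begin{proof}
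Only $\Cond{1,0}$ can fail. Write $\fg^4=[\fg,[\fg,[\fg,\fg]]]$. We have $\fb_{2,1}=\fg^{(4)}/(\fg^4+\fg^{(5)})$, and $D\fb_{2,0}$ is the image of $[X,[\fg,\fg]]$. Since $\fg^{(5)}\subseteq\fg^4+[X,[\fg,\fg]]$, the stated condition is $\Cond{1,0}$.
\end{proof}

The double cancellation condition of \cite{BB1} requires generators $u_i$ of $\fg$ such that $[u_i,\ad_w^ju_i]=0$ for all $w\in\fg$ and $j\geq1$. It makes each summand in Corollary~\ref{cor:four} vanish. In the next example the support is full only because different summands cancel.

\begin{example}
Let $\fg_c$ be the free nilpotent Lie algebra of step $3$ on $X,u_1,u_2$, modulo the relation
\[
[u_1,[u_1,X]]+c\,[u_2,[u_2,X]]=0,
\]
and let the bias be $X$. In the free algebra, the vectors $[u_i,[u_j,X]]$ with $i\leq j$ are independent modulo $[X,[\fg,\fg]]$. So Corollary~\ref{cor:four} asks for a positive definite $2\times2$ matrix proportional to $\operatorname{diag}(1,c)$. Hence the support is full if and only if $c>0$. For $c>0$ the equation $[u,[u,X]]=0$ forces $u\in\R X+[\fg_c,\fg_c]$, so double cancellation fails.
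\end{example}

\subsection{Groups of arbitrary step}

\begin{example}
Let $G$ be a simply connected complex nilpotent Lie group, seen as a real group. Then $v>0$ everywhere, whatever the bias. Indeed, $\fb$ is a complex Lie algebra and $D$ is complex linear. Given a complex basis $(A_j)$ of $\fb_{k,m}$, the contributions of $A_j$ and $\sqrt{-1}\,A_j$ in Definition~\ref{def:C} cancel, so Theorem~\ref{thm:general}(1) applies. This covers the complex free nilpotent groups. By \cite[Theorem 1.2]{BB1}, their real forms of step at least $3$ have the opposite behaviour for every nonzero bias.
\end{example}

\begin{example}\label{ex:deep}
Fix $m\geq0$. Let $\fg$ have basis $X,e_0,\ldots,e_{2m+1},Z$, with nonzero brackets
\[
[X,e_j]=e_{j+1}\quad(0\leq j\leq2m),\qquad[e_j,e_{2m+1-j}]=(-1)^jZ\quad(0\leq j\leq 2m+1).
\]
This is a Carnot algebra of step $2m+3$, generated by $X$ and $e_0$. For the bias $X$, the only nonzero space $\fb_{k,j}$ with $k\geq2$ is $\fb_{2,2m+1}=\R Z$. Since $[e_m,De_m]=\pm Z$, condition $\Cond{1,m}$ fails, and all the other conditions hold.

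Thus the support is not full, although it becomes full after dividing by the last layer. None of the conditions $\Cond{1,m}$ can be omitted, and there is no fixed step such that the quotient of that step always determines the answer.
\end{example}

\begin{thebibliography}{BB23b}

\bibitem[Agr23]{Ag}
A.~Agrachev, \emph{``Good Lie brackets'' for control affine systems}, arXiv:2305.12879.

\bibitem[AS04]{AS}
A.~Agrachev and Yu.~Sachkov, \emph{Control theory from the geometric viewpoint}, Encyclopaedia of Mathematical Sciences, vol.~87, Springer, 2004.

\bibitem[BB23a]{BB1}
T.~B\'enard and E.~Breuillard, \emph{The central limit theorem on nilpotent Lie groups}, arXiv:2302.06024.

\bibitem[BB23b]{BB2}
T.~B\'enard and E.~Breuillard, \emph{Local limit theorems for random walks on nilpotent Lie groups}, arXiv:2304.14551.

\bibitem[BL19]{BL}
C.~Bellettini and E.~Le Donne, \emph{Sets with constant normal in Carnot groups: properties and examples}, arXiv:1910.12117.

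\bibitem[BM26]{BM}
K.~Beauchard and F.~Marbach, \emph{Factor-parity Hall sets and controllability}, arXiv:2609.04056.

\bibitem[BP26]{BP}
K.~Beauchard and E.~Pozzoli, \emph{Small-time controllability of affine systems and quadratic Lie brackets}, arXiv:2611.02293.

\bibitem[CR78]{CR}
P.~Cr\'epel and A.~Raugi, \emph{Th\'eor\`eme central limite sur les groupes nilpotents}, Ann. Inst. H. Poincar\'e Sect. B \textbf{14} (1978), 145--164.

\bibitem[HN93]{HN}
J.~Hilgert and K.-H. Neeb, \emph{Lie semigroups and their applications}, Lecture Notes in Mathematics, vol.~1552, Springer, 1993.

\bibitem[LM20]{LM}
E.~Le Donne and T.~Moisala, \emph{Semigenerated step-3 Carnot algebras and applications to sub-Riemannian perimeter}, arXiv:2004.08619.

\bibitem[Sus87]{Su}
H.~J. Sussmann, \emph{A general theorem on local controllability}, SIAM J. Control Optim. \textbf{25} (1987), 158--194.

\bibitem[SV72]{SV}
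D.~W. Stroock and S.~R.~S. Varadhan, \emph{On the support of diffusion processes with applications to the strong maximum principle}, Proc. Sixth Berkeley Symp. Math. Statist. Probab., vol.~III, 1972, pp.~333--359.

\end{thebibliography}

\end{document}
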